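\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{An elementary approach to plane Stokes flow \\
far from a rotating obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Hishida's theorems on the far field and the
existence of steady Stokes flow around a rotating obstacle in the plane.
The fundamental solution of the system is replaced by the balance of
torque, a Laurent series and one inequality for the heat kernel.
\end{abstract}

\section{Introduction}\label{intro}

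A viscous incompressible fluid fills a smooth exterior domain
$\Omega\subset\R^2$, whose complement turns about the origin with
constant angular velocity $a$. Seen from the obstacle, a slow steady
motion with velocity $u$ and pressure $p$ is governed by
\begin{equation}
-\Delta u-a\left(x^\perp\cdot\nabla u-u^\perp\right)+\nabla p=f,\qquad
\Div u=0\qquad\mbox{in $\Omega$},
\label{system}
\end{equation}
where $x^\perp=(-x_2,x_1)^T$. If $a=0$, a nonzero net force makes the
velocity unbounded at infinity. This is the Stokes paradox in the form
given by Chang and Finn \cite{CF}. Hishida \cite{Hi} discovered that the
paradox disappears for $a\neq0$. For rapidly decaying $f$, every flow of
sublinear growth tends to a constant at the rate $|x|^{-1}$, and the term
of that order is determined by the torque and the flux. He also
constructed the flow that adheres to the obstacle and vanishes at infinity.

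The proof in \cite{Hi} rests on a long analysis of the fundamental
solution of \eqref{system}, a conditionally convergent oscillatory
integral. Higaki, Maekawa and Nakahara \cite{HMN1}, \cite{HMN2} sharpened
this analysis, and in \cite{HMN2} they reached forces of the critical
order $|x|^{-3}$ in the whole plane. A shorter route was found by Hishida
and Kyed \cite{HK}, for forces that decay faster by a power of $|x|$.
Following Galdi \cite{G03}, they return to the inertial frame, where the
flow is periodic in time, and they split it into its time average and a
purely periodic part. The former is expanded by means of the Stokes
tensor. The latter is controlled by the time-periodic fundamental
solution, whose estimates use Bessel functions, de Leeuw's transference
principle and the Marcinkiewicz multiplier theorem. All these arguments
take place in $\R^2$, so that an exterior flow has first to be converted
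into a solenoidal flow in the whole plane.

Here we prove both theorems of \cite{Hi} without a fundamental solution
of any Stokes system. We keep the splitting of \cite{HK}, which in the
frame of the obstacle is an average over rotations, and treat the two
parts differently.
\begin{enumerate}
\item[(a)] The average is computed exactly. The balance of torque is a
first order ordinary differential equation for it, and one integration
gives the leading profile together with its coefficient.
\item[(b)] With $q=a\,x\cdot u-\operatorname{curl}u$, the momentum
equation reads $2\bar\partial(p+iq)=f$. A Laurent series then gives the
expansion of the pressure and the velocity at infinity.
\item[(c)] What remains is a scalar equation of second order for a stream
function with zero circular means. Its solution decays because the heat
kernel satisfies $G_t\geq\frac12G_\tau$ for $\tau\leq t\leq2\tau$.
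\end{enumerate}
No oscillatory integral, Fourier multiplier, Bogovskii correction or
separate Liouville theorem is needed. We do not address the finer
estimates for $a\to0$ and for forces in divergence form that
\cite{HMN1} and \cite{HK} developed for the nonlinear problem.

Some other ingredients have earlier sources. For $a=0$ and $f=0$, step
(b) is the classical conjugacy of pressure and vorticity, see for
instance \cite{BT}. Step (c) borrows Doeblin's minorization argument from
the theory of Markov chains. For existence we use the invading domains of
Leray \cite{L} and an $L^2$-bound for the nonradial part of the velocity.
When the obstacle is a disk, Gallagher, Higaki and Maekawa \cite{GHM}
obtained such a bound for each angular Fourier mode, and they also used
a factorized equation for the modes of the stream function. Our test
function is a localized form of their energy argument. The tensor $S$
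and the lifting $w$ below are taken from \cite{Hi}.

Section \ref{results} states the two theorems and compares them with
those of \cite{Hi}. Steps (a)--(c) occupy Section \ref{core}. The
theorems are deduced in Sections \ref{proof-1} and \ref{proof-2}.

\section{Results}\label{results}

Fix $R\geq1$ such that the obstacle lies in $\{|x|<R\}$, and put
\[
\Omega_\rho=\Omega\cap\{|x|<\rho\},\qquad E=\{|x|>R\},\qquad
A=\{R<|x|<2R\}.
\]
Constants denoted by $C$ depend at most on $\Omega$ and $R$. The unit
normal $\nu$ on $\partial\Omega$ points out of $\Omega$, and
$L^{2,\infty}$ is the weak $L^2$ space. We write
$\nabla u=(\partial_ku_j)$ and $u\otimes v=(u_jv_k)$, and take the
divergence of a matrix row by row. With
\begin{gather*}
Du=\nabla u+(\nabla u)^T,\qquad T(u,p)=Du-p\mathbb I,\\
S(u,p)=T(u,p)+a\,(u\otimes x^\perp-x^\perp\otimes u),
\end{gather*}
the momentum equation becomes $\Div S(u,p)=-f$. The force is assumed to
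satisfy
\begin{equation}
f\in C^\infty(\Omega),\qquad
[f]:=\int_\Omega|x||f|\,dx+\sup_{x\in\Omega}\,(1+|x|^3)|f(x)|<\infty.
\label{force}
\end{equation}
For a solution in
$H^1_{loc}(\overline\Omega)\times L^2_{loc}(\overline\Omega)$, both
$T(u,p)$ and its divergence lie in $L^2(\Omega_R)$. Boundary integrals
containing $T(u,p)\nu$ are therefore defined as
$H^{-1/2}$--$H^{1/2}$ pairings, and the divergence theorem holds for them.

The first theorem involves no boundary condition.

\begin{theorem}\label{decay}
Let $a\neq0$, let $f$ satisfy \eqref{force}, and let
$\{u,p\}\in H^1_{loc}(\overline\Omega)\times L^2_{loc}(\overline\Omega)$
be a smooth solution of \eqref{system} such that
\begin{center}
\emph{(i)} $\nabla u\in L^s(E)$ for some $s\in(1,\infty)$,\quad or\quad
\emph{(ii)} $u(x)=o(|x|)$ as $|x|\to\infty$.
\end{center}
Then there exist $u_\infty\in\R^2$ and $p_\infty\in\R$ for which, with
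\begin{gather*}
u_*=u-u_\infty,\qquad p_*=p+a\,u_\infty^\perp\cdot x-p_\infty,\\
M=[f]+\sup_A\big\{(1+|a|)|u_*|+|\nabla u|+|p_*|\big\}<\infty,
\end{gather*}
the following assertions hold.
\begin{enumerate}
\item \emph{(decay)} For $|x|\geq2R$,
\begin{equation}
|u_*(x)|\leq C(1+|a|^{-1})M|x|^{-1},\qquad |p_*(x)|\leq CM|x|^{-1}.
\label{rate}
\end{equation}
\item \emph{(energy)} We have $\nabla u\in L^2(\Omega)$ and
\begin{equation}
\begin{split}
\frac12\int_\Omega|Du|^2dx
&=\int_{\partial\Omega}\Big[\big(T(u,p_*)\nu\big)\cdot u_*
+\frac a2(\nu\cdot x^\perp)|u_*|^2\Big]d\sigma\\
&\qquad+\int_\Omega f\cdot u_*\,dx.
\end{split}
\label{energy}
\end{equation}
\item \emph{(leading terms)} For $|x|\geq2R$,
\begin{gather}
\left|u_*(x)-\frac{\alpha x^\perp-2\beta x}{4\pi|x|^2}\right|
\leq\frac1{4\pi|x|}\int_{|y|>|x|}|y||f|\,dy
+\frac{C(1+|a|^{-1})M}{|x|^2},
\label{u-exp}\\
\left|p_*(x)-\frac{b\cdot x}{2\pi|x|^2}\right|\leq\frac{CM}{|x|^2},
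\label{p-exp}
\end{gather}
where
\begin{equation}
\begin{split}
&\alpha=\int_{\partial\Omega}y^\perp\cdot
\big\{(T(u,p)+a\,u\otimes y^\perp)\nu\big\}\,d\sigma
+\int_\Omega y^\perp\cdot f\,dy,\\
&\beta=\int_{\partial\Omega}\nu\cdot u\,d\sigma,\qquad
b=\int_{\partial\Omega}S(u,p)\nu\,d\sigma+\int_\Omega f\,dy.
\end{split}
\label{coeff}
\end{equation}
In particular, the right-hand side of \eqref{u-exp} is
$(1+|a|^{-1})\,o(|x|^{-1})$, and it is $(1+|a|^{-1})\,O(|x|^{-2})$ when
$f$ has bounded support.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 2.1]{Hi}. There the force is required to be
$O(|x|^{-3}(\log|x|)^{-1})$, and even $o(|x|^{-3}(\log|x|)^{-1})$ for the
third assertion. That the logarithm can be dropped is known for the whole
plane from \cite{HMN2}.

The second theorem concerns the conditions
\begin{equation}
u|_{\partial\Omega}=ax^\perp,\qquad
\{u,p\}\to\{0,0\}\quad\mbox{as $|x|\to\infty$}.
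\label{bc}
\end{equation}

\begin{theorem}\label{existence}
Let $a\neq0$, and let $f=\Div F$ with $F\in L^2(\Omega)$ satisfy
\eqref{force}. Then \eqref{system}, \eqref{bc} has exactly one solution
with $\nabla u\in L^2(\Omega)$ and
$\{u,p\}\in L^2_{loc}(\overline\Omega)$. It is smooth in $\Omega$, and
\begin{equation}
\begin{split}
&\|\nabla u\|_{L^2(\Omega)}\leq\|F\|_{L^2(\Omega)}+C|a|,\\
&\|u\|_{L^{2,\infty}(\Omega)}\leq
C(1+|a|^{-1/2})\big(|a|+\|F\|_{L^2(\Omega)}\big)+C\int_\Omega|x||f|\,dx.
\end{split}
\label{bounds}
\end{equation}
Theorem \ref{decay} holds for it with $u_\infty=0$, $p_\infty=0$,
$\beta=0$ and
\begin{equation}
\begin{split}
&\alpha=\int_{\partial\Omega}y^\perp\cdot\big(T(u,p)\nu\big)\,d\sigma
+\int_\Omega y^\perp\cdot f\,dy,\\
&b=\int_{\partial\Omega}T(u,p)\nu\,d\sigma+\int_\Omega f\,dy.
\end{split}
\label{coeff-2}
\end{equation}
\end{theorem}

Since $(1+|a|^{-1/2})|a|\leq2(1+|a|)$ and
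$1+|a|^{-1/2}\leq2(1+|a|^{-1})$, this contains \cite[Theorem 2.2]{Hi},
including the dependence of its estimates on $a$.

\section{Circular means and the stream function}\label{core}

We use polar coordinates $(r,\theta)$, the frame $e_r=x/r$,
$e_\theta=x^\perp/r$ and the corresponding components $u_r,u_\theta$. The
operator $\partial_\theta=x^\perp\cdot\nabla$ acts on a vector field
through its Cartesian components, and
$\nabla^\perp=(-\partial_2,\partial_1)^T$. Let $Q_\tau$ be the rotation
through the angle $\tau$, and $\mean\phi(r)$ the mean of a scalar $\phi$
over $\{|x|=r\}$. We fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $0$
on $[0,4/3]$ and to $1$ on $[2,\infty)$, and put
$\chi_\rho(x)=\chi(|x|/\rho)$.

Let $\Div u=0$ and $\omega=\partial_1u_2-\partial_2u_1$. Direct
differentiation gives
\begin{equation}
\Delta u=\nabla^\perp\omega,\qquad
\partial_\theta u-u^\perp=-\nabla^\perp(x\cdot u).
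\label{identities}
\end{equation}
Hence the momentum equation is equivalent to
\begin{equation}
\nabla p+\nabla^\perp q=f,\qquad q:=a\,x\cdot u-\omega.
\label{CR}
\end{equation}
For $|x|\geq R$ we define
\[
u^\circ(x)=\frac1{2\pi}\int_0^{2\pi}Q_\tau^Tu(Q_\tau x)\,d\tau
=\mean{u_r}e_r+\mean{u_\theta}e_\theta.
\]
This average annihilates constant vectors, and it does not increase the
$L^2$-norms of $u$ and $\nabla u$ over annuli centered at the origin. The
field $u-u^\circ$ is solenoidal and has no flux through the circles
$\{|x|=r\}$, so it has a single-valued stream function $\psi$ in $E$.
Since $\partial_r\psi=u_\theta-\mean{u_\theta}$, the mean $\mean\psi$ is
constant, and we take it to be zero. The contribution of $u^\circ$ to $q$
is radial. That of $\nabla^\perp\psi$ is
$-a\partial_\theta\psi-\Delta\psi$, which has zero means. Thus
\begin{equation}
u=u^\circ+\nabla^\perp\psi,\qquad\mean\psi=0,\qquad L\psi=q-\mean q,
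\qquad L:=-\Delta-a\partial_\theta.
\label{split}
\end{equation}

In the next two lemmas $\{u,p\}$ is as in Theorem \ref{decay}.
Assumptions (i) and (ii) enter only through
\begin{equation}
\mean{|u|}(r)=o(r),\qquad\psi(x)=o(|x|^2).
\label{growth}
\end{equation}
The first relation is clear in case (ii). In case (i), integration along
rays and H\"older's inequality give
\[
\mean{|u|}(r)-\mean{|u|}(R)
\leq\frac1{2\pi}\int_{R<|x|<r}\frac{|\nabla u|}{|x|}\,dx
\leq\|\nabla u\|_{L^s(E)}\,r^{1-1/s}.
\]
The second relation follows from the first: $\psi$ has a zero on each
circle and $\partial_\theta\psi=-r(u_r-\mean{u_r})$, so that
$|\psi|\leq4\pi r\mean{|u|}$.

\begin{lemma}\label{average}
With $\alpha$ and $\beta$ from \eqref{coeff}, we have for $|x|\geq R$
\begin{gather}
\left|u^\circ(x)-\frac{\alpha x^\perp-2\beta x}{4\pi|x|^2}\right|
\leq\frac1{4\pi|x|}\int_{|y|>|x|}|y||f|\,dy,
\label{av-1}\\
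|x||u^\circ(x)|\leq R\max_{|y|=R}|u^\circ(y)|+\int_E|y||f|\,dy.
\label{av-2}
\end{gather}
\end{lemma}

\begin{proof}
Integrating $\Div u=0$ over $\Omega_r$ gives $2\pi r\mean{u_r}=-\beta$.
Next, $T=T(u,p)$ is symmetric and
$x^\perp\cdot(\partial_\theta u-u^\perp)=\partial_\theta(x^\perp\cdot u)$.
The scalar product of \eqref{system} with $x^\perp$ therefore reads
\[
\Div\big[Tx^\perp+a(x^\perp\cdot u)x^\perp\big]=-x^\perp\cdot f.
\]
We integrate over $\Omega_r$ and use
$e_\theta\cdot Te_r=r\partial_r(u_\theta/r)+r^{-1}\partial_\theta u_r$ on
the outer circle. The result is
\[
2\pi r^3\frac d{dr}\frac{\mean{u_\theta}}r
=-\alpha+\int_{|y|>r}y^\perp\cdot f\,dy.
\]
By \eqref{growth}, $\mean{u_\theta}/r$ vanishes at infinity. Dividing by
$2\pi r^3$ and integrating from $|x|$ to $\infty$, we get \eqref{av-1}.
The profile in \eqref{av-1} has modulus $\mathrm{const}/|x|$, so
\eqref{av-2} follows by using \eqref{av-1} at the radii $|x|$ and $R$.
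\end{proof}

We now identify vectors with complex numbers, so that $v^\perp=iv$, and
write $z=x_1+ix_2$.

\begin{lemma}\label{laurent}
There exist $u_\infty\in\R^2$ and $p_\infty,q_\infty\in\R$ such that, in
the notation of Theorem \ref{decay} and with $q_*=a\,x\cdot u_*-\omega$,
\begin{equation}
\left|p_*+i(q_*-q_\infty)-\frac b{2\pi z}\right|\leq\frac{CM}{|z|^2}
\quad\mbox{in $E$},\qquad|b|\leq CM.
\label{pq}
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{CR} says that $2\bar\partial(p+iq)=f$, where
$2\bar\partial=\partial_1+i\partial_2$. Since
$\bar\partial(1/\pi z)=\delta$, the continuous function
\[
k(z)=\frac1{2\pi}\int_E\frac{f(y)}{z-y}\,dy
=\frac1{2\pi z}\int_Ef\,dy+\frac1{2\pi z}\int_E\frac{yf(y)}{z-y}\,dy
\]
solves the same equation in $E$ in the sense of distributions ($dy$ is
area measure). The last integral is at most $C[f]/|z|$ in modulus: use
$yf\in L^1$ where $|y-z|\geq|z|/2$, and $|yf(y)|\leq4[f]|z|^{-2}$
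elsewhere. By Weyl's lemma, $H=p+iq-k$ is holomorphic in $E$. Write
$H=\sum_{n\in\mathbb Z}c_nz^n$.

We claim that $c_n=0$ for $n\geq2$. By \eqref{split} and $q=\im(H+k)$,
\[
2i\mean{e^{-in\theta}L\psi}=c_nr^n+O(1)\qquad(r\to\infty).
\]
With $\zeta=(\chi_\rho-\chi_{2\rho})e^{-in\theta}$, this gives
$2i\int\zeta L\psi\,dx=\kappa_nc_n\rho^{n+2}+O(\rho^2)$ for some
$\kappa_n>0$. On the other hand, $\Delta\zeta$ and $\partial_\theta\zeta$
stay bounded as $\rho\to\infty$, so \eqref{growth} yields
\[
\int\zeta L\psi\,dx=\int\psi\,(-\Delta\zeta+a\partial_\theta\zeta)\,dx
=o(\rho^4).
\]
This proves the claim.

As $a\neq0$, we can define the constants by $c_1=ia\overline{u_\infty}$
and $c_0=p_\infty+iq_\infty$. Then
$c_1z=-a\,u_\infty^\perp\cdot x+ia\,u_\infty\cdot x$, and hence
\[
p_*+iq_*-k=iq_\infty+\sum_{n\leq-1}c_nz^n.
\]
The left-hand side is continuous up to $|z|=R$ and bounded there by $CM$.
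Cauchy's estimates give $|q_\infty|+|c_{-1}|\leq CM$, and the maximum
principle then gives $|z^2\sum_{n\leq-2}c_nz^n|\leq CM$. This is
\eqref{pq} with $b=2\pi c_{-1}+\int_Ef\,dy$.

It remains to identify this $b$ with the one in \eqref{coeff}. From
$\Div u=0$ we have
$(Du)e_r=\omega e_\theta+2r^{-1}\partial_\theta u^\perp$, and so
\[
S(u,p)e_r=-(pe_r+qe_\theta)+2r^{-1}\partial_\theta u^\perp.
\]
The last term integrates to zero over a circle, on which
$dz=ie_r\,d\sigma$. Since $p+iq=c_1z+c_0+b/(2\pi z)+O(|z|^{-2})$, we
obtain
\[
b=\lim_{r\to\infty}\frac1i\oint_{|z|=r}(p+iq)\,dz
=-\lim_{r\to\infty}\int_{|x|=r}S(u,p)e_r\,d\sigma.
\]
Now integrate $\Div S(u,p)=-f$ over $\Omega_r$.
\end{proof}

The decay of $u-u^\circ$ will come from the following scalar estimate.

\begin{proposition}\label{key}
Let $a\neq0$ and $\lambda=|a|^{-1/2}$. Suppose that
$\phi\in C^\infty(\R^2)$ satisfies $\mean\phi=0$, $\phi(x)=O(|x|^2)$ at
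infinity and
\[
|L\phi(x)|\leq\frac K{|x|(\lambda+|x|)}.
\]
Then $|\nabla\phi(x)|\leq CK\lambda|x|^{-2}$ with an absolute constant $C$.
\end{proposition}

\begin{proof}
Replacing $\phi$ by $K^{-1}\phi(\lambda x)$, we may assume $|a|=K=1$. Then
$g=L\phi$ is smooth and bounded, and
$|g|\leq\gamma:=|x|^{-1}(1+|x|)^{-1}$. The heat kernel
$G_s(x)=(4\pi s)^{-1}e^{-|x|^2/4s}$ satisfies
\begin{equation}
(G_s*\gamma)(x)\leq C\min\{s^{-1/2},|x|^{-2}\}\qquad(0<s\leq4\pi).
\label{conv}
\end{equation}
The first bound follows from $\gamma\leq|x|^{-1}$ by scaling. For the
second, use $\gamma(y)\leq4|x|^{-2}$ where $|y|\geq|x|/2$, and
$G_s(x-y)\gamma(y)\leq Cs^{1/2}|x|^{-3}|y|^{-1}$ elsewhere.

Write $\phi^t(x)=\phi(Q_{at}x)$, and likewise $g^t$. The function
$\phi^{-t}$ has polynomial growth and solves
$(\partial_t-\Delta)\phi^{-t}=g^{-t}$, so it is given by Duhamel's
formula. Rotating that formula back, we find
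\begin{equation}
\phi=G_t*\phi^t+\int_0^tG_s*g^s\,ds\qquad(t>0).
\label{duhamel}
\end{equation}
We average over $t\in[2\pi,4\pi]$. Because
$\int_{2\pi}^{4\pi}\phi^t\,dt=2\pi\mean\phi=0$, we may subtract any fixed
kernel from $G_t$ in the first term. We choose
\[
P_t=G_t-\tfrac12G_{2\pi},\qquad\mbox{for which}\quad P_t\geq0,\quad
\int_{\R^2}P_t\,dx=\tfrac12\qquad(2\pi\leq t\leq4\pi).
\]
Together with \eqref{conv}, this gives
\begin{equation}
|\phi|\leq\frac1{2\pi}\int_{2\pi}^{4\pi}P_t*|\phi^t|\,dt+C(1+|x|)^{-2}.
\label{contraction}
\end{equation}

Since $P_t$ has mass $\frac12$, the integral can be absorbed. Fix an
absolute constant $\mu\geq1$ so large that
$\int P_t(y)(1+|y|/\mu)^2dy\leq\frac34$ for all $t\in[2\pi,4\pi]$. For
$\varepsilon>0$ the radial weight
\[
W(x)=(\mu+|x|)^{-2}+\varepsilon(\mu+|x|)^2
\]
satisfies $W(x-y)\leq(1+|y|/\mu)^2W(x)$, and $N=\sup|\phi|/W$ is finite.
By \eqref{contraction}, $N\leq\frac34N+C$ with $C$ independent of
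$\varepsilon$. Letting $\varepsilon\to0$, we conclude that
$|\phi|\leq C(1+|x|)^{-2}\leq C\gamma$.

Finally we differentiate \eqref{duhamel} with $t=1$. From
$|\nabla G_s|\leq Cs^{-1/2}G_{2s}$ and \eqref{conv},
\[
|\nabla\phi|\leq CG_2*\gamma+C\int_0^1s^{-1/2}G_{2s}*\gamma\,ds
\leq C|x|^{-2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{decay}}\label{proof-1}

Take $u_\infty$ and $p_\infty$ from Lemma \ref{laurent}. The real part of
\eqref{pq} gives \eqref{p-exp} and the bound for $p_*$ in \eqref{rate}.
The pair $\{u_*,p_*\}$ solves \eqref{system} with the same $f$ and
satisfies the same growth assumption. Moreover $u_*^\circ=u^\circ$. From
now on $\psi$ denotes the stream function of $u_*-u^\circ$. By
\eqref{split} and \eqref{pq},
\[
\left|L\psi-\im\frac b{2\pi z}\right|\leq\frac{CM}{|x|^2}
\quad\mbox{in $E$},\qquad
|\psi|+|\nabla\psi|\leq CM\quad\mbox{in $A$}.
\]
For $a=0$, the term containing the force $b$ would produce the logarithm
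of the Stokes paradox. For $a\neq0$, it is accounted for by a harmonic
dipole:
\[
\psi_0=-\frac1a\re\frac b{2\pi z},\qquad
L\psi_0=-a\partial_\theta\psi_0=\im\frac b{2\pi z}.
\]

Let $\lambda=|a|^{-1/2}$ and $\ell=R+\lambda$, and set
\[
\phi=\chi_R\psi-\chi_\ell\psi_0\in C^\infty(\R^2).
\]
(The second radius $\ell$ serves only to produce the stated dependence on
$a$.) We have $\mean\phi=0$, and $\phi=O(|x|^2)$ by \eqref{growth}.
For $|x|\geq2\ell$ we have $|L\phi|\leq CM|x|^{-2}$. For $|x|\leq2\ell$
we have $|L\phi|\leq CM|x|^{-1}$. Indeed, $L\psi$ and $L\psi_0$ obey this
bound, and
\[
L(\chi_\rho h)-\chi_\rho Lh=-2\nabla\chi_\rho\cdot\nabla h-h\Delta\chi_\rho
\]
is supported in $\rho\leq|x|\leq2\rho$. It is bounded by $CM$ for
$(\rho,h)=(R,\psi)$, and by $CM\lambda^2\ell^{-3}\leq CM/\ell$ for
$(\rho,h)=(\ell,\psi_0)$. Thus Proposition \ref{key} applies with
$K=CM\ell$. For $|x|\geq2R$ it gives
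\[
|u_*-u^\circ|\leq|\nabla\phi|+|\nabla(\chi_\ell\psi_0)|
\leq\frac{CM(\ell\lambda+\lambda^2)}{|x|^2}
\leq\frac{C(1+|a|^{-1})M}{|x|^2}.
\]
Adding \eqref{av-1}, we obtain \eqref{u-exp}. Adding \eqref{av-2}, where
$|u^\circ|=|u_*^\circ|\leq M$ on $|y|=R$, we obtain the bound for $u_*$
in \eqref{rate}.

For the energy identity we use the relation
\begin{equation}
\eta\big[(\partial_\theta v-v^\perp)\cdot\xi
+v\cdot(\partial_\theta\xi-\xi^\perp)\big]
=\Div\big[\eta\,(v\cdot\xi)\,x^\perp\big],
\label{skew}
\end{equation}
valid for vector fields $v,\xi$ and radial $\eta$. Let $\rho\geq2R$.
Testing the equation for $\{u_*,p_*\}$ with $\eta u_*$, where
$\eta=\chi_R-\chi_\rho\geq0$, gives
\[
\int\eta|\nabla u|^2dx=\int\Big(\tfrac12|u_*|^2\Delta\eta
+p_*u_*\cdot\nabla\eta+\eta f\cdot u_*\Big)dx.
\]
By \eqref{rate} and \eqref{force}, the right-hand side stays bounded as
$\rho\to\infty$. Hence $\nabla u\in L^2(\Omega)$. Now test with
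$(1-\chi_\rho)u_*$, writing $\Delta u_*-\nabla p_*=\Div T(u,p_*)$. This
yields \eqref{energy} with the factor $1-\chi_\rho$ in both volume
integrals and with the extra term
\[
\int_{\rho<|x|<2\rho}\big(T(u,p_*)\nabla\chi_\rho\big)\cdot u_*\,dx
\]
on the right. The $L^2$-norms of $T(u,p_*)$ and $u_*$ over this annulus
are bounded in $\rho$, so the extra term is $O(\rho^{-1})$. Since
$f\cdot u_*\in L^1(\Omega)$, we may let $\rho\to\infty$.\qed

\section{Proof of Theorem \ref{existence}}\label{proof-2}

Any distributional solution of \eqref{system} with smooth $f$ is smooth
in $\Omega$. Indeed, \eqref{CR} gives $\Delta p=\Div f$, and interior
elliptic regularity applies first to $p$ and then to $u$. The difference
$\{u,p\}$ of two solutions in the stated class thus falls under Theorem
\ref{decay}, with $f=0$ and $u_\infty=0$. By \eqref{energy}, $Du=0$. So
$u$ is a rigid motion that vanishes at infinity, whence $u=0$ and then
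$p=0$. This proves uniqueness.

For existence, put $m=|a|+\|F\|_{L^2(\Omega)}$ and
$w=\frac a2\nabla^\perp\big((1-\chi_R)|x|^2\big)$. This field is
solenoidal, equals $ax^\perp$ for $|x|\leq R$ and vanishes for
$|x|\geq2R$. As $x\cdot w=0$, \eqref{identities} gives
$\partial_\theta w-w^\perp=0$. For $\rho>2R$, let $V_\rho$ be the space
of solenoidal fields in $H^1_0(\Omega_\rho)$, extended by zero. By
\eqref{skew} and the Lax--Milgram theorem there is $u_\rho\in w+V_\rho$
with
\begin{equation}
\int_\Omega(\nabla u_\rho+F):\nabla\xi\,dx
=a\int_\Omega(\partial_\theta u_\rho-u_\rho^\perp)\cdot\xi\,dx
\qquad(\xi\in V_\rho).
\label{weak}
\end{equation}
The choice $\xi=u_\rho-w$ and Poincar\'e's inequality give
\begin{equation}
\|\nabla u_\rho\|_{L^2(\Omega)}\leq\|F\|_{L^2(\Omega)}+C|a|,\qquad
\|u_\rho\|_{H^1(\Omega_{2R})}\leq Cm.
\label{dirichlet}
\end{equation}

A second test function will prevent a nonzero velocity at infinity in
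the limit. Write $u_\rho-u_\rho^\circ=\nabla^\perp\psi$ in $E$ with
$\mean\psi=0$, so that $\psi=0$ for $|x|\geq\rho$. By \eqref{dirichlet}
and Poincar\'e's inequality on circles,
\[
\|\psi\|_{H^1(A)}+\|\nabla^2\psi\|_{L^2(E)}\leq Cm.
\]
Set
\[
\phi=\chi_R\psi,\qquad
\Phi(x)=\frac1{2\pi}\int_0^{2\pi}\tau\,\phi(Q_\tau x)\,d\tau,\qquad
\xi=\nabla^\perp\Phi.
\]
Both $\phi$ and $\Phi$ belong to $H^2(\R^2)$ and are supported in
$R<|x|\leq\rho$. Hence $\xi\in V_\rho$, and
$\|\nabla\xi\|_{L^2}\leq\pi\|\nabla^2\phi\|_{L^2}\leq Cm$. Integration by
parts in $\tau$ shows that $\partial_\theta\Phi=\phi$, so
$\partial_\theta\xi-\xi^\perp=\nabla^\perp\phi$ by \eqref{identities}.
The polar components of $\nabla^\perp\phi$ have zero means, which makes
it orthogonal to $u_\rho^\circ$. In view of \eqref{skew}, equation
\eqref{weak} becomes
\[
-a\int_E\nabla\psi\cdot\nabla(\chi_R\psi)\,dx
=\int_\Omega(\nabla u_\rho+F):\nabla\xi\,dx.
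\]
Consequently $\int_E\chi_R|\nabla\psi|^2dx\leq C(1+|a|^{-1})m^2$, and
\begin{equation}
\|u_\rho-u_\rho^\circ\|_{L^2(|x|>2R)}\leq C(1+|a|^{-1/2})\,m.
\label{nonradial}
\end{equation}

Along a sequence $\rho\to\infty$, the fields $u_\rho$ converge weakly in
every $H^1(\Omega_r)$ to a solenoidal field $u$ with
$u|_{\partial\Omega}=ax^\perp$. The limit inherits \eqref{dirichlet} and
\eqref{nonradial}, and satisfies \eqref{weak} for $\xi$ in every $V_r$. A
bounded functional on $H^1_0(\Omega_r)$ that vanishes on $V_r$ is the
gradient of a function in $L^2(\Omega_r)$, unique up to a constant
\cite[Section III.5]{Ga}. So there is $p\in L^2_{loc}(\overline\Omega)$
for which $\{u,p\}$ solves \eqref{system}. This solution is smooth, and
Theorem \ref{decay} applies by (i) with $s=2$.

By \eqref{av-2}, \eqref{dirichlet} and the trace inequality in $A$,
\begin{equation}
|u^\circ(x)|\leq\frac C{|x|}\left(m+\int_\Omega|y||f|\,dy\right)
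\qquad(|x|\geq R).
\label{radial}
\end{equation}
Therefore $u-u^\circ\to u_\infty$ at infinity. Since $u-u^\circ$ is square
integrable there by \eqref{nonradial}, we have $u_\infty=0$. Subtracting
$p_\infty$ from $p$, we obtain \eqref{bc}. The estimates \eqref{bounds}
follow from \eqref{dirichlet}, \eqref{nonradial} and \eqref{radial},
because $|x|^{-1}\in L^{2,\infty}(\R^2)$.

Finally, $u=ay^\perp$ on $\partial\Omega$, so $S(u,p)\nu=T(u,p)\nu$
there. The fields $y^\perp$ and $|y|^2y^\perp$ are solenoidal inside the
obstacle, and hence have no flux through $\partial\Omega$. Thus
\eqref{coeff} reduces to $\beta=0$ and \eqref{coeff-2}.\qed

\end{document}
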